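# A Short Proof That Temporal Fair Division of Goods Is NP-Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

Indivisible goods arrive in a known order, and each must be assigned permanently on arrival. An allocation is *temporally envy-free up to one item* (TEF1) if it is envy-free up to one item after every round. Elkind, Lam, Latifian, Neoh and Teh showed that deciding whether such an allocation exists is NP-hard, using a gadget of 21 goods checked by a computer program. We give a short proof that can be checked by hand. One construction covers every number $n\ge 3$ of agents, and all agents but one have the same valuation. The construction also yields a three-agent instance with ten goods and no TEF1 allocation, and its mirror image proves hardness for chores.

## 1 Introduction

A standard requirement in the fair division of indivisible goods is *envy-freeness up to one item* (EF1): whenever one agent prefers another's bundle to her own, deleting a single good from that bundle must remove the preference. An EF1 allocation always exists [6]. When goods are delivered over time, however, fairness at the end says little about fairness along the way. *Temporal EF1* (TEF1) therefore asks for EF1 after every delivery.

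Even with full knowledge of the future, TEF1 can be unattainable for three agents [5]. Elkind et al. [3, Thm. 3.11] proved that it is NP-hard to recognize the instances in which it is attainable. This is their main result on unrestricted instances of goods, and its decisive step is an exhaustive computer search. We address the following question:

> *Is there a direct explanation, short enough to check by hand, of why deciding the existence of a TEF1 allocation is hard?*

### 1.1 Related Work

He et al. [5] showed that two agents always have a TEF1 allocation of goods, and gave a three-agent instance with 23 goods that has none. Their instance uses groups of goods on increasing scales to restrict who can envy whom, and ends with a good that nobody can take. We borrow both devices. The idea of giving the next good to an unenvied agent goes back to Lipton et al. [6].

The closest work is the proof of Elkind et al. [3], which is written for three agents and is the only earlier proof for goods that we know of. They encode 1-in-3-SAT as the problem of splitting identically valued goods evenly. They then append 21 goods, adapted from the instance of He et al., to test whether the split is even. We keep their plan of an identically valued prefix followed by an equality test. What is new here is the test and its analysis.

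For chores, Chen [1] and Teh [7] recently found three-agent, nine-chore instances with no TEF1 allocation, also using separated scales. Teh further proved NP-completeness for chores for every fixed $n\ge3$. His reduction from Partition starts with nine chores that have a unique TEF1 allocation, and handles additional agents in a separate step. He also adds a large common amount to all costs to balance bundle sizes, a standard device that we use too. Choi, Li and Teh [2] decide TEF1 existence in pseudo-polynomial time for fixed $n$, so hardness for fixed $n$ cannot be strong unless P = NP.

### 1.2 Our Contributions

In Section 3, we prove the hardness theorem for goods, for every fixed $n\ge3$. The proof consists of an elementary lemma, a two-row table and three short cases. The only external facts it uses are the hardness of Partition and, for strong NP-hardness when $n$ is part of the input, that of 3-Partition. Our instances have just two distinct valuations. This is the fewest possible, since identical valuations always admit a TEF1 allocation [3].

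In Section 4, we draw two consequences: a counterexample with ten goods in place of 23, and the same hardness theorem for chores.

## 2 Preliminaries

There are $n$ agents, numbered $1,\dots,n$, and a finite set of items that arrive over a sequence of rounds. Agent $i$ has an additive valuation $v_i$ with rational values. The items are *goods* if all values are nonnegative, and *chores* if all are nonpositive. The valuations and arrival times are known in advance. In all our constructions, exactly one item arrives per round.

An *allocation* $\mathcal A=(A_1,\dots,A_n)$ of a set of items gives each of them to exactly one agent. Agent $i$ *envies* agent $j$ if $v_i(A_i)<v_i(A_j)$.

**Definition 2.1 (EF1 and TEF1).** An allocation of goods is *EF1* if, whenever $i$ envies $j$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$. For chores, we instead require some $c\in A_i$ with $v_i(A_i\setminus\{c\})\ge v_i(A_j)$. An allocation is *TEF1* if, after every round, its restriction to the items that have arrived is EF1.

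An instance of *$n$-Way Partition* consists of positive integers $s_1,\dots,s_m$ and $W$ with $s_1+\dots+s_m=nW$. It is a yes-instance if $s_1,\dots,s_m$ can be split into $n$ parts, each of sum $W$.

For $n=2$ this is Partition, which is NP-hard [4]. Appending $n-2$ copies of $W$ shows that it is NP-hard for every fixed $n\ge3$, since each copy must form a part by itself. When $n$ is part of the input, the problem contains 3-Partition and is therefore strongly NP-hard [4].

## 3 On the Hardness of TEF1 Allocations

### 3.1 Blocks of Goods

A *block* is a run of $n$ consecutive goods such that every agent values each of them strictly more than all goods preceding the run put together. We first show that TEF1 forces the agents to queue for a block, each ahead of everyone she envies.

**Lemma 3.1.** *Let $\mathcal P=(P_1,\dots,P_n)$ be an EF1 allocation of the goods preceding a block. An extension of $\mathcal P$ is EF1 after every round of the block if and only if*

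1. *each agent receives exactly one good of the block, and*
2. *whenever $i$ envies $j$ under $\mathcal P$, agent $i$ is served before agent $j$.*

*Proof.* If condition 1 fails, then some agent $j$ receives at least two goods of the block and some agent $i$ receives none. Whichever good we then delete from $j$'s bundle, a good of the block remains, and $i$ prefers it to $P_i$. So EF1 fails.

Now assume condition 1, and fix a round of the block and agents $i\ne j$. If $j$ has not been served, the EF1 condition of $i$ towards $j$ is inherited from $\mathcal P$. If $j$ has been served, the best good to delete is $j$'s new one, so the condition says that $i$ values her current bundle at least as much as $P_j$. This is automatic if $i$ has been served too. Otherwise it says precisely that $i$ does not envy $j$ under $\mathcal P$. ∎

### 3.2 The Reduction

**Theorem 3.2.** *For every fixed $n\ge3$, deciding whether an instance with goods admits a TEF1 allocation is NP-complete, even if one good arrives per round and agents $2,\dots,n$ have the same valuation. When $n$ is part of the input, the problem is strongly NP-complete.*

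*Proof.* An allocation can be checked round by round, so the problem is in NP. For hardness, take an instance $s_1,\dots,s_m,W$ of $n$-Way Partition with $n\ge3$. We create $m$ *small* goods $g_1,\dots,g_m$ and five groups $B_1,\dots,B_5$ of $n$ goods each. They arrive in the order

$$B_1,\quad g_1,\dots,g_m,\quad \underbrace{a,\dots,a,\,b,\,c}_{B_2},\quad \underbrace{x,\,y,\,z,\dots,z}_{B_3},\quad \underbrace{d,\,e,\,d,\dots,d}_{B_4},\quad B_5,$$

where repeated letters denote identically valued copies.

Every agent values $g_\ell$ at $s_\ell/(2nW)$, so the small goods are worth $1/2$ in total. Let $M=10n$, and call agents $2,\dots,n$ *ordinary*. An agent values a good of $B_k$ at $M^k$ plus a *bonus*. All bonuses in $B_1$ and $B_5$ are zero, and the others are as follows.

| Bonus | $a$ | $b$ | $c$ | $x$ | $y$ | $z$ | $d$ | $e$ |
|---|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|
| agent 1 | 4 | 1 | 0 | 0 | 2 | 0 | 0 | 7 |
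| ordinary agents | 2 | 0 | 1 | 1 | 0 | 0 | 7 | 0 |

Multiplying by $2nW$ turns all values into integers bounded by a polynomial in $n$ and $W$. It therefore suffices to show that a TEF1 allocation exists if and only if we started from a yes-instance.

Each $B_k$ is a block. Indeed, nothing precedes $B_1$, and for $k\ge2$ the goods preceding $B_k$ are worth at most $\frac12+4n(M^{k-1}+7)<M^k$.

Let $p_j\in[0,\frac12]$ be the value of the small goods given to agent $j$. Define $i$'s *score* for $j$ as the sum of $i$'s bonuses over $j$'s current bundle. Consider the moment just before one of $B_2,\dots,B_5$, and suppose that everyone holds exactly one good of each earlier block. The terms $M^k$ then cancel in every comparison. Since scores are integers,

$$i\text{ envies }j\iff i\text{ scores }j\text{ above herself, or these two scores tie and }p_i<p_j. \tag{$*$}$$

**The 'if' direction.** Give each agent one good of $B_1$, and distribute the small goods so that $p_1=\dots=p_n$. EF1 holds throughout $B_1$. It also holds while the small goods arrive: every bundle is worth at least $M$, and at most $1/2$ once its good from $B_1$ is deleted.

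Serve the next three blocks as shown below. Each triple lists the scores for agent 1, for agent 2, and for any agent $j\ge3$ at the end of the block. The last column follows from $(*)$.

| Block | Serving order | Agent 1's scores | Ordinary agents' scores | All envy afterwards |
|---|---|---|---|---|
| $B_2$ | $3,\dots,n,1,2$ | $(1,0,4)$ | $(0,1,2)$ | 1 and 2 envy each $j\ge3$ |
| $B_3$ | $2,1,3,\dots,n$ | $(3,0,4)$ | $(0,2,2)$ | 1 envies each $j\ge3$ |
| $B_4$ | $2,1,3,\dots,n$ | $(10,0,4)$ | $(0,9,9)$ | none |

Finally, serve $B_5$ in any order. There is no envy just before $B_2$, and in each later block every agent precedes those she envies. By Lemma 3.1, the allocation is TEF1.

**The 'only if' direction.** Fix a TEF1 allocation. Lemma 3.1 applies to every block. In particular, $(*)$ holds, and no two agents envy each other just before a block.

Before $B_4$, all scores lie between $0$ and $6$. If an ordinary agent received $e$, then agent 1 would receive a copy of $d$, and the two would envy each other just before $B_5$. So agent 1 receives $e$; that is, she is served second in $B_4$. Let $f\neq1$ be the agent served first in $B_4$. Lemma 3.1 gives:

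$$\text{after }B_3,\text{ nobody envies }f,\text{ and nobody other than }f\text{ envies agent }1. \tag{$**$}$$

Everyone gives $a$ a higher bonus than $b$ or $c$. So after $B_2$, the holders of $b$ and $c$ envy all holders of $a$. Hence these two receive $x$ and $y$ in some order, and each holder of $a$ receives $z$. We now ask which good of $B_2$ agent 1 holds.

**Case 1: agent 1 holds $c$.** She prefers $b$ to $c$, while the ordinary agent holding $b$ prefers $c$ to $b$. By $(*)$, they envy each other just before $B_3$, which is impossible.

**Case 2: agent 1 holds $a$.** The holders of $b$ and $c$ are ordinary, so the former envies the latter after $B_2$. They therefore receive $x$ and $y$, respectively. After $B_3$, each of them scores herself $1$ and scores agent 1 at $2$. Thus two agents envy agent 1, contradicting $(**)$.

**Case 3: agent 1 holds $b$.** After $B_3$ she scores herself at most $3$ and each holder of $a$ at $4$, so she envies them all. By $(**)$, agent $f$ must be the holder of $c$. If $f$ received $y$, then agent 1 would score herself $1$ and $f$ at $2$, contradicting $(**)$. So $f$ holds $c$ and $x$.

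Let $h$ be the agent served first in $B_2$. She is ordinary and holds $a$ and $z$, so after $B_3$ she scores both herself and $f$ at $2$. Since she does not envy $f$, $(*)$ gives $p_h\ge p_f$.

Just before $B_2$, however, all scores are zero. By $(*)$ and Lemma 3.1, the agents are therefore served in $B_2$ in nondecreasing order of $p_j$. This order begins with $h$ and ends with $f$, so $p_1=\dots=p_n$. The allocation of the small goods thus splits $s_1,\dots,s_m$ into $n$ parts of sum $W$. ∎

## 4 Consequences of the Construction

### 4.1 A Smaller Counterexample for Goods

Case 3 survives only because of a tie in scores. Breaking that tie leaves no TEF1 allocation at all.

**Corollary 4.1.** *For every $n\ge3$, some instance with $n$ agents and $3n+1$ goods has no TEF1 allocation. In particular, ten goods suffice for three agents.*

*Proof.* Keep only $B_2,B_3,B_4$ and one good of $B_5$, and raise the ordinary agents' bonus for $x$ to $3/2$. The three groups are still blocks. Suppose that a TEF1 allocation exists. With no small goods, envy at the end of each block is determined by the scores alone.

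Scores before $B_4$ still lie between $0$ and $6$. If an ordinary agent receives $e$, then after $B_4$ she envies everyone else, and agent 1 envies her. Whoever receives the last good is then still envied once that good, the most valuable one, is deleted. So agent 1 receives $e$, and $(**)$ holds.

Case 1 is unchanged. In Case 2, the holder of $b$ now scores herself $3/2<2$, so the contradiction remains. In Case 3, agent $h$ scores herself $2$ and $f$ at $5/2$, which also contradicts $(**)$. ∎

### 4.2 Hardness for Chores

NP-completeness for chores with a fixed number of agents is due to Teh [7]. Reversing each block gives another proof, which needs only two distinct valuations.

**Corollary 4.2.** *Theorem 3.2 also holds for chores.*

*Proof.* Give the $\ell$-th small item the value $-s_\ell/(2nW)$, and give each item of $B_k$ the value $-M^k$ plus its bonus. Reverse the arrival order within each $B_k$. Every agent finds each chore of $B_k$ worse than all chores preceding $B_k$ put together. This is clear for $k=1$, and for $k\ge2$ it follows from $M^k-7>\frac12+4nM^{k-1}$.

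For such blocks, Lemma 3.1 holds with "after" in place of "before" in condition 2. Condition 1 is necessary, because an agent who receives two chores of the block violates EF1 towards one who receives none. Assume it, and fix a round and agents $i\ne j$. If $i$ has not been served, her EF1 condition towards $j$ is inherited from $\mathcal P$. If she has, the best chore to delete is her new one, so the condition says that she values $P_i$ at least as much as $j$'s current bundle. This is automatic if $j$ has been served. Otherwise it says precisely that $i$ does not envy $j$ under $\mathcal P$.

Thus, reading each block from its last chore to its first, we recover both the original list of bonuses and the original Lemma 3.1. Statement $(*)$ still holds, as every $p_j$ lies in $[-\frac12,0]$. EF1 also holds while the small chores arrive: every bundle is worth at most $-M$, and at least $-1/2$ once its chore from $B_1$ is deleted. Both directions of the proof of Theorem 3.2 use only these facts. ∎

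## 5 Conclusion

On blocks of rapidly increasing value, TEF1 becomes a condition on the order in which agents are served. One block sorts the agents by their shares of the small goods, and the later blocks force the first share to be at least the last. This tests all $n$ shares for equality at once, for goods and for chores.

We have not tried to minimize the size of the counterexample. It would be interesting to determine the least number of goods for which three agents can fail to have a TEF1 allocation.
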